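# A short proof of the equivariant normal form theorem in infinite dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The normal form theorem of Diez and Rudolph for equivariant maps between infinite-dimensional manifolds is derived from two explicit formulas and a single application of an inverse function theorem. The Banach and elliptic cases are obtained in full. In the general tame Fréchet case, the hypothesis must refer to equivariant charts and invariant complements. In this form it is necessary and sufficient for a tame equivariant normal form. Two examples show that the original wording, which omits these requirements, is false.

## 1 Introduction

Near a solution of an equation with symmetry, one would like coordinates in which the group action and the nondegenerate part of the equation are both linear. Such coordinates describe the moduli space of solutions locally as the zero set of an obstruction map modulo a compact group. Diez and Rudolph [DR22, Theorem 4.6] established a general theorem of this kind for Fréchet manifolds.

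Their construction inverts two changes of coordinates by an inverse function theorem, and it is carried out in four analytic settings. The elliptic case also passes through a Schur complement theory of uniformly regular families. Equivariance is obtained afterwards by going through the construction again.

*Here the normal form is written down directly in terms of one generalized inverse $B$ of the linearization.* Three observations shorten the argument.

1. The change of coordinates on the target is a shear with an explicit inverse. Only the Kuranishi map on the domain has to be inverted, and the three Banach settings become one.
2. Both changes of coordinates are built from the given map and $B$. Averaging $B$ therefore makes everything equivariant.
3. In the elliptic case one can compute modulo operators of finite rank. This replaces the theory of uniform regularity, and it works for all charts and complements.

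One part of the original statement cannot be proved as written. Uniform tame regularity depends on a choice of trivializations and complements. The proof in [DR22, Proposition 4.5] uses it in linearizing charts and for invariant complements, whereas the hypothesis provides it only for some choice. We prove the tame case under the condition that this proof uses, and we show in Section 4.3 that the extra requirements cannot be omitted. No such restriction is needed in the Banach and elliptic cases of [DR22, Theorem 4.6].

The ingredients have a long history. The map on the domain goes back to Kuranishi [Kur65]; see also [DK90, Section 4.2]. For Banach spaces, its expression through a generalized inverse is that of McDuff and Salamon [MS12, Appendix A.4], and averaging such an inverse over a compact group is a standard device. Generalized inverses in the locally convex setting are treated in [Die19]. The shear is familiar from the constant rank theorem [Lee13, Theorem 4.12]. Our two charts are those of [DR22, Theorem 3.5] in different notation, so the gain lies in the work needed to justify them. The counterexamples combine the dilation of Halmos [Hal50] with smooth families of projections of jumping rank, as used in scale calculus [FZW19].

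The sections are arranged as follows.

- **Section 2** contains two lemmas on linear maps.
- **Section 3** constructs the normal form at a fixed point of a compact group.
- **Section 4** proves the main result, Theorem 4.2, and then treats its variants and the counterexamples.
- **Section 5** derives Kuranishi charts on moduli spaces.
- **The appendices** state the three analytic theorems used in the main proof and the definition of a slice. No result of [DR22] is used.

**Conventions.** Smoothness is meant in the sense of Michal–Bastiani, and an operator is a continuous linear map. Tameness is as in [Ham82]. In statements about tame maps, all charts and trivializations are tame, including those which linearize an action. The letter $H$ denotes a compact Lie group, and its representations are smooth. By compactness, every neighborhood of a fixed point of $H$ contains an invariant open one.

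## 2 Normal form of a linear map

### 2.1 Generalized inverses

An operator $T\colon X\to Y$ between locally convex spaces is *regular* if its kernel and image have topological complements and $T$ maps the first complement isomorphically onto $\operatorname{im}T$. Let $B$ be the inverse of this isomorphism, extended by zero on the second complement. Then

$$TBT=T,\qquad BTB=B. \tag{2.1}$$

An operator satisfying (2.1) is called a *generalized inverse* of $T$. Conversely, (2.1) makes $BT$ and $TB$ projections, so that

$$X=\ker T\oplus\operatorname{im}B,\qquad Y=\ker B\oplus\operatorname{im}T, \tag{2.2}$$

and $T\colon\operatorname{im}B\to\operatorname{im}T$ is an isomorphism with inverse $B$. If $T$ is equivariant, then $B$ is equivariant exactly when the two complements are invariant.

**Lemma 2.1.** *Let $T\colon X\to Y$ be a regular $H$-equivariant operator, where $X$ is a Fréchet space. Then $T$ has an equivariant generalized inverse.*

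*Proof.* Take any generalized inverse $B_0$ and set $B_1y=\int_H hB_0h^{-1}y\,dh$, using normalized Haar measure. The integral exists because $X$ is complete. The operators $hB_0h^{-1}$ are equicontinuous because $H$ is compact, so $B_1$ is continuous. It is equivariant and satisfies $TB_1T=T$. Hence $B=B_1TB_1$ satisfies (2.1). ∎

### 2.2 Parametrices

Let $E$ and $E'$ be tame Fréchet spaces. A *family* $A\colon E\to E'$ is a tame smooth map $(x,e)\mapsto A_xe$ which is linear in $e$. The parameter $x$ ranges over a neighborhood of $0$ in a tame Fréchet space, and this neighborhood may be shrunk at will. A family is *invertible* if the operators $A_x^{-1}$ exist and form a family.

We write $A\equiv A'$ if $A-A'=ab$ for families $b\colon E\to\mathbb R^n$ and $a\colon\mathbb R^n\to E'$. This relation respects sums and compositions. An operator of finite rank is tame, and as a constant family it is $\equiv0$. A *parametrix* of $A$ is a family $W$ with $WA\equiv1$ and $AW\equiv1$.

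A family of differential operators which is elliptic at $x=0$ has a parametrix, namely the upper left block of the inverse in Theorem A.3.

**Lemma 2.2.** *If a family $A\colon E\to E$ has a parametrix and $A_0=1$, then it is invertible.*

*Proof.* Let $W$ be a parametrix. Since $1-W_0$ has finite rank, we may add it to $W$ and assume $W_0=1$. Then $WA=1-ab$ with $a_0b_0=0$. The $n\times n$ matrix $b_0a_0$ has square zero, so $1-b_xa_x$ is invertible for $x$ near $0$. The family $1+a(1-ba)^{-1}b$ is then inverse to $1-ab$ (the Woodbury identity). Thus $A$ has a family of left inverses. The same argument applied to $AW$ gives a family of right inverses. ∎

## 3 Normal form of a nonlinear map

The following notion combines Definitions 3.1 and 4.1 of [DR22].

**Definition 3.1.** Let $X=\ker\oplus\operatorname{coimg}$ and $Y=\operatorname{coker}\oplus\operatorname{img}$ be invariant topological decompositions of $H$-representations. An *equivariant normal form* is a map

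$$f_{\mathrm{NF}}(x_1,x_2)=\hat f(x_2)+f_{\mathrm{sing}}(x_1,x_2),$$

defined on an invariant open neighborhood $U$ of $0$ in $X$, where

1. $\hat f\colon\operatorname{coimg}\to\operatorname{img}$ is an equivariant topological isomorphism;
2. $f_{\mathrm{sing}}\colon U\to\operatorname{coker}$ is smooth and equivariant, vanishes on $U\cap\operatorname{coimg}$, and has zero derivative at $0$.

It is *tame* if all these data are tame.

Throughout this section, $F\colon X\supseteq U_0\to Y$ is a smooth $H$-equivariant map with $F(0)=0$. Put $T_x=DF(x)$ and $T=T_0$. For an equivariant generalized inverse $B$ of $T$, the *Kuranishi map* is

$$\psi=\operatorname{id}+B\circ(F-T). \tag{3.1}$$

It is equivariant, with $\psi(0)=0$ and $D\psi(0)=1$.

### 3.1 The two charts

**Proposition 3.2.** *If $\psi$ is a local diffeomorphism at $0$, then there is an equivariant local diffeomorphism $\phi$ of $Y$ fixing $0$ such that $\phi\circ F\circ\psi^{-1}$ is an equivariant normal form near $0$. It is tame if $F$, $B$ and $\psi^{-1}$ are tame.*

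*Proof.* Let $\psi^{-1}$ be defined on an invariant open neighborhood $U_1$ of $0$. By (2.1) we have $T\circ\psi=TB\circ F$. Therefore

$$F\circ\psi^{-1}=T+r,\qquad\text{where}\quad r=(1-TB)\circ F\circ\psi^{-1}.$$

The map $r$ takes values in $\ker B$. Moreover, $r(0)=0$ and $Dr(0)=(1-TB)T=0$. On $V=B^{-1}(U_1)$ define

$$\phi(y)=y-r(By). \tag{3.2}$$

Since $B\circ r=0$, this is a diffeomorphism of $V$ with inverse $y\mapsto y+r(By)$. For $x\in U=U_1\cap(BT)^{-1}(U_1)$, the point $Tx+r(x)$ lies in $V$, and

$$\phi\circ F\circ\psi^{-1}(x)=Tx+\bigl(r(x)-r(BTx)\bigr).$$

The bracket lies in $\ker B$ and has zero derivative at $0$. It vanishes on $\operatorname{im}B$, because $BT$ is the identity there. All maps involved are equivariant, so this is an equivariant normal form for the decompositions (2.2). Tameness can be read off from the formulas. ∎

### 3.2 Inverting the Kuranishi map

**Proposition 3.3.** *Let $X$ be a Fréchet space. Under each of the following conditions, $T$ has an equivariant generalized inverse $B$ for which $\psi$ is a local diffeomorphism at $0$.*

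- **(a)** *$T$ is regular and $\operatorname{im}T$ is a Banach space.*
- **(b)** *$X,Y,F$ are tame, and $T$ has an equivariant tame generalized inverse $B$ such that the family $BT_x\colon\operatorname{im}B\to\operatorname{im}B$ is invertible.*
- **(c)** *$X,Y,F$ are tame, and the family $T_x$ has a parametrix.*

*In cases (b) and (c), $B$ and $\psi^{-1}$ are tame.*

Condition (b) says that $T_x$ is uniformly tame regular [DR22, Definition 2.1 and Remark 2.8] with respect to invariant complements.

*Proof.* (a) Take $B$ from Lemma 2.1. In the decomposition (2.2),

$$\psi(x_1,x_2)=\bigl(x_1,\,BF(x_1,x_2)\bigr). \tag{3.3}$$

The space $\operatorname{im}B\cong\operatorname{im}T$ is Banach, and the partial derivative of $BF$ along it at $0$ is the identity. Apply Theorem A.1.

(b) By (3.3), $D\psi(x)$ is triangular with diagonal entries $1$ and $BT_x|_{\operatorname{im}B}$. It is therefore an invertible family. Apply Theorem A.2.

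(c) Let $W$ be a parametrix. The kernel of $T$ lies in the image of the finite-rank operator $1-W_0T$. The image of $T$ contains the kernel of the finite-rank operator $1-TW_0$. Hence $\ker T$ is finite-dimensional, and $\operatorname{im}T$ is closed of finite codimension. So $T$ is regular, by the Hahn–Banach and open mapping theorems.

Take $B$ from Lemma 2.1. Then $BT\equiv1$ and $TB\equiv1$. The operator $B$ is tame, because

$$B-W_0=(1-W_0T)B-W_0(1-TB)$$

has finite rank. The family $D\psi(x)=1-BT+BT_x\equiv BT_x$ has the parametrix $W_xT$ and equals $1$ at $x=0$. It is invertible by Lemma 2.2. Apply Theorem A.2. ∎

## 4 Normal form of an equivariant map

### 4.1 General normal form theorem

Let $f\colon M\to N$ be a smooth equivariant map between $G$-manifolds, let $m\in M$, and put $\mu=f(m)$. Equivariance gives $G_m\subseteq G_\mu$. The $G_m$-action on $N$ *can be linearized* at $\mu$ if some chart centered at $\mu$ intertwines it with a representation.

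**Definition 4.1.** The map $f$ can be *brought into an equivariant normal form* at $m$ if there are

1. a slice $S$ at $m$ for the $G_\mu$-action,
2. a $G_m$-equivariant diffeomorphism $\iota\colon X\supseteq U\to S$ with $\iota(0)=m$,
3. a $G_m$-equivariant chart $\rho$ centered at $\mu$ whose domain contains $f(S)$, and
4. a $G_m$-equivariant normal form $f_{\mathrm{NF}}\colon U\to Y$,

such that

$$f\bigl(g\cdot\iota(x)\bigr)=g\cdot\rho^{-1}\bigl(f_{\mathrm{NF}}(x)\bigr)\qquad(g\in G_\mu,\ x\in U). \tag{4.1}$$

Equation (4.1) is the commutative diagram of [DR22, Definition 4.2], evaluated at $[g,x]\in G_\mu\times_{G_m}U$.

**Theorem 4.2 (Equivariant normal form — General).** *Let $f\colon M\to N$ be a smooth $G$-equivariant map from a Fréchet manifold to a locally convex manifold. Let $m\in M$ and $\mu=f(m)$. Suppose that:*

1. *$G_\mu$ is a Lie subgroup of $G$.*
2. *The $G_\mu$-action on $M$ is proper and has a slice $S$ at $m$.*
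3. *The $G_m$-action on $N$ can be linearized at $\mu$.*
4. *The restriction $f^S=f|_S$ satisfies one of the following conditions.*
   - **(a)** *$\mathsf T_mf^S$ is regular, and its image is a Banach space.*
   - **(b)** *$f^S$ is tame smooth, and in some $G_m$-equivariant charts its derivative is uniformly tame regular with respect to invariant complements.*
   - **(c)** *$f^S$ is tame smooth, and in some trivializations of $\mathsf TS$ and $(f^S)^*\mathsf TN$ near $m$ its derivative has a parametrix.*

*Then $f$ can be brought into an equivariant normal form at $m$. In cases (b) and (c) the normal form is tame. Conversely, if $f$ has a tame equivariant normal form at $m$, then (b) holds for the corresponding slice.*

*Proof.* The group $H=G_m$ is compact by properness, and it is a Lie group by (SL3). Choose an equivariant parametrization $\iota_0$ of $S$ by (SL5), and an equivariant chart $\rho_0$ at $\mu$ by assumption 3. In case (b), use the given charts. The model space $X\cong\mathsf T_mS$ is Fréchet, since it is closed in $\mathsf T_mM$.

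The map $F=\rho_0\circ f\circ\iota_0$ satisfies the corresponding condition of Proposition 3.3. In case (c) this holds because two trivializations differ by invertible families, and composing with these preserves the existence of a parametrix.

Let $\psi$, $\phi$ and $U$ be given by Propositions 3.3 and 3.2, and set

$$\iota=\iota_0\circ\psi^{-1}|_U,\qquad\rho=\phi\circ\rho_0.$$

The set $\iota(U)$ is an invariant open neighborhood of $m$ in $S$, so it is again a slice. By construction $\rho\circ f\circ\iota=f_{\mathrm{NF}}$, and (4.1) follows from the equivariance of $f$.

For the converse, note that $\operatorname{pr}_{\operatorname{img}}\circ Df_{\mathrm{NF}}(x)|_{\operatorname{coimg}}=\hat f$ for all $x$. ∎

**Remark 4.3.** The six alternatives in hypothesis (iv) of [DR22, Theorem 4.6] are covered as follows.

- *Banach manifolds, Banach target, Banach domain* (Theorems 3.5, 3.7 and 3.8 there). By (2.2), the image of a regular operator is closed in the target and is isomorphic to a closed subspace of the domain. So (a) holds.
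- *Elliptic geometric maps* (Theorem 3.14 there). By definition, in some trivializations the derivative is a differential operator with tame smooth coefficients, and it is elliptic at $m$. So (c) holds by Theorem A.3.
- *Nonlinear elliptic differential operators* (Theorem 3.12 there). These are a special case of the preceding item. The coefficients of the linearization are smooth functions of a jet, hence tame smooth [Ham82, Corollary II.2.2.7].
- *Tame Fréchet maps* (Theorem 3.11 there). This is (b), with the correction explained in Section 4.3.

The later restatement in [DR24, Section 4] assumes instead that $f^S$ has a normal form in equivariant charts. This case needs no inverse function theorem, even if the given complements are not invariant. Indeed, $B_0\circ(F-T)=0$ for the associated generalized inverse $B_0$. Since $F-T$ is equivariant, the averaged $B$ of Lemma 2.1 also annihilates it. Hence $\psi=\operatorname{id}$, and Proposition 3.2 applies.

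### 4.2 Finite-dimensional and elliptic versions

If $M$ or $N$ is finite-dimensional, then $\mathsf T_mf^S$ has finite rank and (a) is automatic. If $G$ and $M$ are finite-dimensional and the action on $M$ is proper, then assumptions 1 and 2 hold by the closed subgroup theorem and Palais' slice theorem [Pal61]. If $N$ is finite-dimensional, then assumption 3 holds by Bochner's linearization theorem [Boc45]. This gives Theorems 4.8–4.10 of [DR22].

In gauge theory, ellipticity is usually known for the deformation complex. Write $a_s\colon\mathfrak g_\mu\to\mathsf T_sM$ for the infinitesimal action at $s\in S$.

**Corollary 4.4 (Equivariant normal form — elliptic).** *Let $f$ be tame smooth, and let assumptions 1–3 of Theorem 4.2 hold in the tame category. Suppose that, in trivializations over $S$, the maps $a_s$ and $\mathsf T_sf$ are differential operators of order $r$ on a closed manifold with tame smooth coefficients. Suppose that*

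$$0\longrightarrow\mathfrak g_\mu\xrightarrow{\ a_m\ }\mathsf T_mM\xrightarrow{\ \mathsf T_mf\ }\mathsf T_\mu N\longrightarrow0$$

*is an elliptic complex. Finally, suppose that $S$ obeys a gauge condition: there are differential operators $\gamma_s\colon\mathsf T_sM\to\mathfrak g_\mu$ of the same kind which vanish on $\mathsf T_sS$, and $\gamma_m$ has the same principal symbol as the formal adjoint $a_m^*$. Then $f$ can be brought into a tame equivariant normal form at $m$.*

*Proof.* Exactness of the symbol sequence makes $\gamma_ma_m$ and $(\gamma_m,\mathsf T_mf)$ elliptic. Thus $\gamma a$ and $(\gamma,\mathsf Tf)$ have parametrices.

Define $J_s\colon\mathfrak g_\mu\oplus\mathsf T_sS\to\mathsf T_sM$ by $J_s(\xi,v)=a_s\xi+v$. By (SL3), this family becomes invertible when $\mathfrak g_\mu$ is replaced by a complement of the finite-dimensional space $\mathfrak g_m$. So $J$ has a parametrix as well. Now

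$$(\gamma,\mathsf Tf)\circ J=\begin{pmatrix}\gamma a&0\\ \mathsf Tf\circ a&\mathsf Tf^S\end{pmatrix}.$$

This triangular matrix and its upper left entry are both invertible modulo $\equiv$. Hence so is its lower right entry, which is condition (c). ∎

The gauge condition is how we read the term "geometric slice" in [DR22, Theorem 4.13]. The argument there uses both $\ker a_m^*$ and the tangent spaces of $S$ as the complement of the orbit directions. The Coulomb slices for the anti-self-duality and Seiberg–Witten equations satisfy the condition. We make no claim about that variant for other slices.

### 4.3 Counterexamples in the tame Fréchet category

This subsection is not needed for the proofs above. It shows that the requirements in (b) cannot be dropped.

Let $E$ be the tame space of sequences $u=(u_n)_{n\ge0}$ in $\mathbb R^2$ for which all norms $\|u\|_k=\sum_ne^{nk}|u_n|$ are finite. Choose a smooth function $\theta$ with $\theta=0$ on $(-\infty,0]$ and $\theta=\pi/2$ on $[1,\infty)$. Put $\theta_n(t)=\theta(n-t^{-2})$ for $t\ne0$ and $\theta_n(0)=0$. With $c_n=\cos\theta_n(t)$, $s_n=\sin\theta_n(t)$ and $u_{-1}=0$, define

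$$(L_tu)_n=c_nu_n+s_nu_{n+1},\qquad(R_tu)_n=c_nu_n+s_{n-1}u_{n-1}.$$

Since $\theta_n$ vanishes for $t^{-2}\ge n$, each of its derivatives is bounded by a polynomial in $n$, uniformly in $t$. Hence $\|\partial_t^jL_tu\|_k\le C_{j,k}\|u\|_{k+1}$, and the same holds for $R_t$. So $L$ and $R$ are tame smooth families.

We have $L_0=R_0=1$, and $s_nc_{n+1}=0$ gives $L_tR_t=1$. For $t=\ell^{-1/2}$ with $\ell\in\mathbb N$, the operator $L_t$ deletes the entry $u_{\ell+1}$. Thus

$$\dim\ker L_t=2\quad\text{for arbitrarily small }t. \tag{4.2}$$

Let $P_t=1-R_tL_t$, a projection onto $\ker L_t$. The identities $L_tP_t=0$ and $P_tR_t=0$ show that

$$\Lambda_t=\begin{pmatrix}L_t&0\\P_t&R_t\end{pmatrix}\qquad\text{has the inverse}\qquad\Lambda_t^{-1}=\begin{pmatrix}R_t&P_t\\0&L_t\end{pmatrix}.$$

So $\Lambda$ is an invertible family with $\Lambda_0=1$.

**Example 4.5 (Invariant complements are needed).** Let $M=\mathbb R\times E^3$ and $N=\mathbb R\times E^2$, and define

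$$f(t,u,v,w)=(t,\ L_tu,\ R_tv+P_tw).$$

Let $G=\mathbb Z_2$ act on $M$ by changing the signs of $v$ and $w$, and on $N$ by changing the sign of the last component. Then $f$ is tame smooth and equivariant. Assumptions 1–3 hold at $m=0$ with $S=M$.

The derivative $Df(0)$ is surjective, and its kernel is the $w$-axis. On the complement $\{\dot w=\dot u\}$, the derivative at $x=(t,u,v,w)$ is

$$(\dot t,\dot u,\dot v)\longmapsto\bigl(\dot t,\ \Lambda_t(\dot u,\dot v)+\dot t\,q(x)\bigr)$$

for a tame smooth map $q$. This family is invertible, so $Df$ is uniformly tame regular. In fact, $(f,w-u)$ is a tame diffeomorphism, so $f$ has a non-equivariant tame normal form. Since $\mathfrak g_\mu=0$, all hypotheses of Theorems 4.6 and 4.11 of [DR22] are satisfied.

Suppose that $f$ had an equivariant normal form at $0$, tame or not. Its slice is open in $M$ by (SL3). Its cokernel is zero, so $f_{\mathrm{NF}}$ is linear. The generator of $G$ acts by $-1$ on the kernel, so $f_{\mathrm{NF}}$ is injective on fixed vectors. Thus $f$ would be injective on the fixed points near $0$.

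However, the fixed points $(t,u,0,0)$ and $(t,0,0,0)$ have the same image whenever $u\in\ker L_t$. By (4.2), there are such pairs of distinct points arbitrarily close to $0$. This is a contradiction.

**Example 4.6 (The trivializations must come from charts).** Let $G$ be trivial, and define $f\colon\mathbb R\times E\to E^2$ by $f(t,u)=\Lambda_t(u,0)$. Trivialize the pullback of the tangent bundle of $E^2$ by $\Lambda_t^{-1}$. The derivative becomes

$$(\dot t,\dot u)\longmapsto(\dot u,0)+\dot t\,q(t,u),\qquad q(0,0)=0,$$

which is uniformly tame regular. So the hypothesis of [DR22, Theorem 3.11] holds, as Definition 3.10 there allows arbitrary tame trivializations.

In a normal form at $0$, the space $\ker$ would be one-dimensional. Then

$$\operatorname{im}Df_{\mathrm{NF}}(x)\cap\operatorname{coker}=Df_{\mathrm{sing}}(x)(\ker)$$

would have dimension at most one for every $x$. But $f(t,0)=0$ and $\operatorname{im}Df(t,0)=E\times\ker L_t$. For $t$ as in (4.2), this space meets every complement of $\operatorname{im}Df(0,0)=E\times0$ in dimension two. Hence $f$ has no normal form at $0$.

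## 5 Moduli spaces

**Corollary 5.1.** *Under the assumptions of Theorem 4.2, a neighborhood of $[m]$ in $f^{-1}(\mu)/G_\mu$ is homeomorphic to $\sigma^{-1}(0)/G_m$, where*

$$\sigma=f_{\mathrm{sing}}(\,\cdot\,,0)\colon U\cap\ker\longrightarrow\operatorname{coker}.$$

*Thus the moduli space has a Kuranishi chart at $[m]$. In case (c), this chart is finite-dimensional.*

*Proof.* Let $S=\iota(U)$ be the slice of the normal form. The continuous map $S/G_m\to M/G_\mu$ is injective by (SL2) and open by (SL3). It therefore identifies $(S\cap f^{-1}(\mu))/G_m$ with an open subset of the moduli space. Finally, $f_{\mathrm{NF}}(x_1,x_2)=0$ holds exactly when $x_2=0$ and $\sigma(x_1)=0$. Finite dimensionality in case (c) was shown in the proof of Proposition 3.3. ∎

## Appendix A. Inverse function theorems

**Theorem A.1** ([Glö06, Theorem 2.3]). *Let $Z$ be a locally convex space and $E$ a Banach space. Let $g$ be a smooth map from an open neighborhood of $0$ in $Z\times E$ to $E$. If the partial derivative of $g$ along $E$ at $0$ is invertible, then $(z,e)\mapsto(z,g(z,e))$ is a local diffeomorphism at $0$.*

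**Theorem A.2** (Nash–Moser, [Ham82, Theorem III.1.1.1]). *Let $\psi$ be a tame smooth map from an open subset of a tame Fréchet space to a tame Fréchet space. If all operators $D\psi(x)$ are invertible and the inverses form a tame smooth family, then $\psi$ is locally invertible with tame smooth local inverses.*

**Theorem A.3** ([Ham82, Theorem II.3.3.3]; see also [CP26, Section 3]). *Let $L_x$ be linear differential operators of a fixed order between vector bundles over a closed manifold. Assume that their coefficients depend tame smoothly on $x$ and that $L_0$ is elliptic. Let $i$ be the inclusion of the finite-dimensional space $\ker L_0^*$, and let $j$ be the $L^2$-projection onto the finite-dimensional space $\ker L_0$. Then, for $x$ near $0$, the operators*

$$\begin{pmatrix}L_x&i\\ j&0\end{pmatrix}$$

*are invertible on smooth sections, and their inverses form a tame smooth family.*

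## Appendix B. Slices

We use the definition of [DR22, Appendix B]. Let a Lie group $K$ act on $M$. A *slice* at $m$ is a submanifold $S\ni m$ with the following properties.

- **(SL1)** $K_m\cdot S\subseteq S$.
- **(SL2)** If $k\cdot S$ meets $S$, then $k\in K_m$.
- **(SL3)** $K_m$ is a Lie subgroup, $K\to K/K_m$ is a principal bundle, and it has a local section $\chi$ through the identity such that $(p,s)\mapsto\chi(p)\cdot s$ is a diffeomorphism onto an open neighborhood of $m$.
- **(SL4)** The points of $S$ whose stabilizer is conjugate to $K_m$ form a closed submanifold of $S$.
- **(SL5)** $S$ is equivariantly diffeomorphic to an invariant open neighborhood of $0$ in a representation of $K_m$, with $m$ corresponding to $0$.

Each property passes to any $K_m$-invariant open neighborhood of $m$ in $S$. For a tame slice, the diffeomorphisms in (SL3) and (SL5) are tame.
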